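# Critical Coupling, Spin Gap and Néel Order in a Two-Layer Antiferromagnet of Arbitrary Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the transition between the dimer and Néel phases of a two-layer spin-$S$ Heisenberg antiferromagnet, with a proof on both sides. The model has $K$ dimers on each site of a $d$-dimensional lattice, $d\ge2$, and the small parameter is $\varepsilon=1/(2dK)$. We find the $O(\varepsilon)$ shift of the critical coupling in closed form for every $S$. Outside a window of relative width $O(\varepsilon^{4/3})$, we prove that there is a spin gap above this coupling and long-range order below it. The result covers the $\lambda$ expansion of Chubukov and Morr on the square lattice, with $\lambda=1/K$, and the ordinary bilayer in high dimensions. We also compute the $\lambda^2\ln\lambda$ term by perturbation theory and find a coefficient ten times the one reported earlier.

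## I. INTRODUCTION

Two coupled antiferromagnetic layers provide the standard lattice example of an $O(3)$ quantum critical point. Here we ask where this point lies, and whether the answer can be proved. We study

$$H=J_1\sum_{\langle ij\rangle}\sum_{a=1,2}\mathbf S_{a,i}\cdot\mathbf S_{a,j}+J_2\sum_i\mathbf S_{1,i}\cdot\mathbf S_{2,i},\qquad J_{1,2}>0.\tag{1}$$

The index $i$ labels dimers of two spins $S$. Each site $x$ of a periodic hypercubic lattice of even side $R$ carries $K$ dimers, and $\langle ij\rangle$ runs over all pairs of dimers on adjacent sites. The ordinary bilayer has $K=1$.

For $K=1$ and $d=2$, Monte Carlo simulations give $J_2^{cr}/J_1=2.5220(1)$, $7.150(2)$ and $13.634(3)$ for $S=1/2$, $1$ and $3/2$ [2,3]. Much of the analytical work uses bond operators [4]. Chubukov and Morr [1] inserted a formal parameter $\lambda$ into the constraint on these operators. For $S=1/2$ and $d=2$ they obtained

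$$J_2^{cr}=\frac{4J_1}{\lambda}\Big(1-0.665\lambda+\frac{\lambda^2}{\pi^2}\ln\frac1\lambda+O(\lambda^2)\Big).\tag{2}$$

Later work includes a Brueckner resummation [5], mean-field theory and series for higher spins [6], and an approximate treatment of quintet states [3]. Joshi, Coester, Schmidt and Vojta [7] developed a $1/d$ expansion for $S=1/2$, which gives $J_2^{cr}=(2d-3/4+\dots)J_1$. None of these calculations bounds its remainder.

The rigorous results that we know of do not locate the transition. Infrared bounds establish Néel order well inside the ordered phase [8], and have recently done so for a single spin-1/2 square layer [9]. In the spin-1/2 square bilayer, a gap has been established for $J_2\ge10J_1$ [10].

We will show that the first correction to mean-field theory gives the boundary of both phases, and we will compute it for arbitrary spin. We combine equations of motion with inequalities, as was done for scalar classical fields in Ref. [11]. The inequalities used there are not available for Heisenberg spins. We replace them with a consequence of the quantum Lee–Yang theorem [12,13]. The idea of deducing Gaussian bounds from Lee–Yang zeros is Newman's [14].

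The result is stated in the next subsection. In Sec. II we derive an equation for the gap and apply it to the disordered phase. In Sec. III we use the same equation to prove Néel order. Section IV treats the logarithm in (2), and Sec. V contains our conclusions. The estimates needed in Sec. II are proved in the appendix.

### A. Harmonic theory and main result

Put $\lambda=1/K$, $\varepsilon=\lambda/2d$, $\zeta=4S(S+1)/3$ and $r=1-1/\zeta$. Thus $r=0$ for $S=1/2$. We introduce

$$\mathbf L_i=(-1)^{x_i}\zeta^{-1/2}(\mathbf S_{1,i}-\mathbf S_{2,i}),\qquad \mathbf M_i=\mathbf S_{1,i}+\mathbf S_{2,i}.\tag{3}$$

Let $D_{ij}=\varepsilon$ for dimers on adjacent sites and $D_{ij}=0$ otherwise, and write $\mathbf B=D\mathbf L$. In units of $J_2$, and up to a constant,

$$H=\frac12\sum_i\mathbf M_i^2+V,\qquad V=-\frac q4\sum_i\big[\mathbf L_i\cdot\mathbf B_i-(1-r)\,\mathbf M_i\cdot(D\mathbf M)_i\big],\tag{4}$$

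where $q=2dK\zeta J_1/J_2$.

For $S=1/2$, the states symmetric in the $K$ dimers of a site are states of $K$ bosons in four levels. On these states the sum of $L_i^\alpha$ over the site equals $\lambda^{-1/2}(b_\alpha^\dagger U+Ub_\alpha)$, with $U=(1-\lambda\,\mathbf b^\dagger\cdot\mathbf b)^{1/2}$. The first term of (4) counts the triplet bosons. This is the model expanded in Ref. [1]. The ground state and the lowest triplet are both symmetric (Appendix A), so our results apply to it.

The harmonic spectrum is $(1-q\nu_k)^{1/2}$, where $\nu_k=d^{-1}\sum_u\cos k_u$ and $k$ is measured from the ordering wave vector. It softens at $q=1$. Let $\omega_k=(1-\nu_k)^{1/2}$, and let $\int_k$ denote the average over the Brillouin zone. We define $q_c=1+\lambda a$, with

$$a=\int_k\left[\frac{(1-\omega)^2}{\omega}+\frac{3\nu(1-\omega)}{2\omega}-(1-r)\frac{\nu(1-\omega)}2-r\,\frac{(1-\omega)^2(2+\omega)^2}{2\omega(3+\omega)}\right].\tag{5}$$

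The integrand is $O(\nu^2/\omega)$, so $\lambda a=O(\varepsilon)$ by (A2) below.

Let $\Delta$ be the spin gap, that is, the lowest excitation energy with nonzero total spin. The order parameter is $m^2=N^{-2}\langle(\sum_iL_i^z)^2\rangle$, where $N=KR^d$ and the average is in the ground state. Throughout, the positive constants $c$, $C$ and those in $O(\cdot)$ depend only on $S$.

**Main result.** *For each $S$ there is an $\varepsilon_0>0$ such that the following holds for all $d\ge2$ and $K\ge1$ with $\varepsilon\le\varepsilon_0$, and all sufficiently large $R$.*

*(i) If $q\le q_c-C\varepsilon^{4/3}$, then $\Delta\ge\varepsilon^{2/3}$ and $m^2\to0$ as $R\to\infty$. If also $q\ge4/5$, then*

$$\Delta^2=q_c-q+O\big(\varepsilon^{4/3}+\varepsilon\sqrt{q_c-q}\,\big).\tag{6}$$

*(ii) If $q\ge q_c+C\varepsilon^{4/3}$, then $\Delta\to0$ as $R\to\infty$, and*

$$m^2\ge c\,\min(q-q_c,\,1).\tag{7}$$

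The boundaries of the gapped phase and of the Néel phase therefore both obey

$$J_2^{cr}=2dK\zeta J_1\,\big[1-\lambda a+O(\varepsilon^{4/3})\big].\tag{8}$$

On the square lattice the integrals give $a\approx0.665-0.13\,r$. For $r=0$ this is the first-order term of (2). At large $d$, the integrand of (5) is $(3/4-r/32)\nu^2$ plus a cubic term, whose average vanishes, and a remainder $O(\nu^4/\omega)$. For the ordinary bilayer we then have

$$J_2^{cr}=\frac43S(S+1)J_1\Big[2d-\frac34+\frac r{32}+O(d^{-1/3})\Big].\tag{9}$$

For $r=0$ this proves the formula of Ref. [7]. We have not found the spin dependence in (5) and (9) in the literature.

## II. DISORDERED PHASE

### A. Equation for the gap

Let $\psi$ be the ground state and $\phi$ the $S^z=0$ member of the lowest triplet. We work with the normalized matrix elements

$$\langle\!\langle O\rangle\!\rangle=\frac{\langle\phi|O|\psi\rangle}{\langle\phi|L_i^z|\psi\rangle}.\tag{10}$$

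The denominator is nonzero and independent of $i$ (Appendix A). We write $O(\tau)=e^{\tau H}Oe^{-\tau H}$. Products are time ordered, with later times on the left, and equal-time factors stay in the order written. In particular, $\langle\!\langle L_i^\alpha(\tau)\rangle\!\rangle=\delta_{\alpha z}e^{\Delta\tau}$. Repeated Cartesian indices are summed.

An isolated dimer of spin $l$ has energy $l(l+1)/2$. Let $\Pi_l$ project on this level. The operator $\mathbf M$ conserves $l$, while $\mathbf L$ changes it by $\pm1$. For each excited state $|e\rangle$, of energy $E_e\ge1$, put $t_e=|0\rangle\langle e|$. The triplet states are $|\alpha\rangle=L_\alpha|0\rangle$. Then

$$\begin{gathered}L_\alpha=t_\alpha+t_\alpha^\dagger+\Lambda_\alpha,\qquad [t_\alpha,L_\beta]=\delta_{\alpha\beta}-Q_{\alpha\beta},\\ Q_{\alpha\beta}=\delta_{\alpha\beta}(1-\Pi_0)+t_\beta^\dagger t_\alpha-t_\alpha L_\beta\Pi_2,\end{gathered}\tag{11}$$

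where $\Lambda_\alpha$ contains the transitions among levels with $l\ge1$.

We call $(D^pL^\alpha)_i$ with $p\ge1$, and $(DM^\alpha)_i$, *fields*. An operator on a single dimer is *local*. Consider a product of fields $Y_b(\tau_b)$ and local operators, in which $t_e(\tau)$ is the earliest local operator on its dimer. We integrate $\partial_\tau t_e=-E_et_e+[V,t_e]$ backward in time and keep the jumps caused by time ordering. Inside $\langle\!\langle\cdot\rangle\!\rangle$ this gives

$$t_e(\tau)=\int_0^\infty\!ds\,e^{-E_es}[V,t_e](\tau-s)+\sum_{\tau_b<\tau}e^{-E_e(\tau-\tau_b)}[t_e,Y_b](\tau_b).\tag{12}$$

In each *contact term* of the sum, the commutator replaces $Y_b$. If $t_e^\dagger$ is the latest local operator on its dimer, it obeys the adjoint identity, integrated forward in time. The boundary terms vanish when $\Delta<1$, because the matrix element is bounded in the past and grows at most as $e^{\Delta\tau}$ in the future. The commutator is

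$$[V,t_e]=\frac q2\big([t_e,L_\beta]B_\beta-(1-r)[t_e,M_\beta](DM_\beta)\big).$$

For triplets it becomes

$$[V,t_\alpha]=\frac q2(B_\alpha-W_\alpha),\qquad W_\alpha=Q_{\alpha\beta}B_\beta+(1-r)[t_\alpha,M_\beta](DM_\beta).\tag{13}$$

We now introduce a power counting. A dimer in a product has *right depth* $l$ if its earliest local operator annihilates all levels below $l$. Its *left depth* is defined in the same way from the adjoint of its latest local operator. The *weight* $w$ of the product is the number of fields plus the sum of all depths. Appendix C proves that

$$|\langle\!\langle\text{product}\rangle\!\rangle|\le C\rho^{\,w-1}\sum_be^{\Delta\tau_b},\qquad\rho^2=\varepsilon+m^2.\tag{14}$$

The sum is over all factors, whose number and norms will always be bounded. The bound holds when $q\le2$ and $\Delta\le1/2$, provided that $q\ge1/2$ or $\Delta\ge2/5$.

Every term of $Q$ has weight at least 2, and every term of $\Lambda$ has weight at least 3. Every term of $W$ also has weight at least 3, once $D\mathbf M$ is written as an average of local operators $\mathbf M_j$ of weight 2.

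Equation (12) and its adjoint give

$$(1+\Delta)\langle\!\langle t_z\rangle\!\rangle=\tfrac q2\big(1-\langle\!\langle W_z\rangle\!\rangle\big),\qquad(1-\Delta)\langle\!\langle t_z^\dagger\rangle\!\rangle=\tfrac q2\big(1-\langle\!\langle W_z^\dagger\rangle\!\rangle\big).$$

Substituting into $\langle\!\langle L_z\rangle\!\rangle=1$, we obtain the exact relation

$$\Delta^2=1-q+\frac q2\Big[(1-\Delta)\langle\!\langle W_z\rangle\!\rangle+(1+\Delta)\langle\!\langle W_z^\dagger\rangle\!\rangle\Big]-(1-\Delta^2)\langle\!\langle\Lambda_z\rangle\!\rangle.\tag{15}$$

Whenever (14) applies, it follows that

$$\Delta^2=1-q+O(\varepsilon+m^2).\tag{16}$$

### B. Fluctuation shift

We next evaluate (15) for $4/5\le q\le2$, $\Delta\le1/2$ and $m^2\le\varepsilon$. We work to accuracy

$$\eta=\varepsilon^{4/3}+\varepsilon|1-q|^{1/2}+m^2 .$$

By (16), setting $q=1$ and $\Delta=0$ in a term of size $\varepsilon$ costs $O(\eta)$. Terms of weight 4 or more are $O(\varepsilon^{3/2})$ and may be dropped.

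The main input is a decoupling formula, proved in Appendix D. For three fields $B_b=B_{i_b}^{\alpha_b}(\tau_b)$ on equal or adjacent dimers,

$$\langle\!\langle B_1B_2B_3\rangle\!\rangle=\delta_{\alpha_1\alpha_2}\delta_{\alpha_3z}\,\Gamma_{i_1i_2}(\tau_1-\tau_2)\,e^{\Delta\tau_3}+\text{cyclic}+O(\eta)\sum_be^{\Delta\tau_b},\tag{17}$$

where

$$\Gamma_{ij}(\tau)=\lambda\int_ke^{ik\cdot(x_i-x_j)}\,\frac{\nu^2}{\omega}\,e^{-\omega|\tau|}.$$

To use (17), we eliminate local operators with (12), starting from the right for $t$ and from the left for $t^\dagger$. The $W$ term in such a step trades one unit of depth for an operator that still has depth at least 1, together with a field. It therefore raises the weight and can be dropped. The replacements are

$$t_\alpha\to\tfrac12\int_0^\infty e^{-s}B_\alpha(-s)\,ds,\qquad t_\alpha^\dagger\to\tfrac12\int_0^\infty e^{-s}B_\alpha(s)\,ds.$$

Since $B_i$ does not contain dimer $i$, a contact term arises only from $t_it_j$ or $t_i^\dagger t_j^\dagger$ on adjacent dimers. It adds $\frac12\varepsilon\int_0^\infty e^{-2s}ds=\varepsilon/4$ to their pairing. Its $Q$ part has weight at least 2 and an extra factor $\varepsilon$, so it is $O(\varepsilon^{3/2})$.

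Using $\nu=1-\omega^2$ and $\varepsilon=\lambda\int_k\nu^2$, we find the following pairings, each diagonal in the Cartesian indices:

$$\begin{aligned}t_i^\dagger t_i:&\quad f_0=\lambda\int_k\frac{(1-\omega)^2}{4\omega},& t_i^\dagger t_j:&\quad f_1=\lambda\int_k\frac{\nu(1-\omega)^2}{4\omega},\\ t_it_j:&\quad f_2=\lambda\int_k\frac{\nu^2}{4\omega},& t_iB_i:&\quad f_3=\lambda\int_k\frac{\nu(1-\omega)}{2\omega}.\end{aligned}\tag{18}$$

Adjoint pairs have the same values. The unpaired factor gives 1 if it is $B_z$, and $1/2$ if it is $t_z$ or $t_z^\dagger$. The operators $W_z$ and $W_z^\dagger$ contribute equally at this order. There are three contributions.

The triplet part of $Q$ gives

$$\langle\!\langle t_\beta^\dagger t_\beta B_z+t_\beta^\dagger t_zB_\beta\rangle\!\rangle\simeq(3f_0+f_3)+(f_0+2f_3)=4f_0+3f_3.\tag{19}$$

For the last term of $W$ we use $M_\beta=-i\epsilon_{\beta\gamma\delta}t_\gamma^\dagger t_\delta$ on the triplet level. Apart from the factor $1-r$, this term gives

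$$\langle\!\langle t_{j\delta}^\dagger t_{jz}t_{i\delta}-t_{jz}^\dagger t_{j\delta}t_{i\delta}\rangle\!\rangle\simeq\frac{f_0+3f_1+f_2}2-\frac{f_0+f_1+3f_2}2=-\lambda\int_k\frac{\nu(1-\omega)}2.\tag{20}$$

The third contribution comes from quintets. The tensor $\Theta_{\alpha\beta\gamma\delta}=\langle\alpha|L_\beta\Pi_2L_\gamma|\delta\rangle$ is isotropic, and it is symmetric and traceless in each pair of indices. Since $\mathbf L^2=3-l(l+1)/\zeta$, we have $\Theta_{z\beta\beta z}=(3-2/\zeta)-1=2r$. Hence

$$\Theta_{\alpha\beta\gamma\delta}=\frac{3r}5\Big(\delta_{\alpha\gamma}\delta_{\beta\delta}+\delta_{\alpha\delta}\delta_{\beta\gamma}-\frac23\delta_{\alpha\beta}\delta_{\gamma\delta}\Big).\tag{21}$$

For a quintet state $e$, two uses of (12) give, up to higher weight,

$$t_e\to\frac14\int_0^\infty\!\!\int_0^\infty ds\,ds'\,e^{-3s-s'}\langle e|L_\gamma|\delta\rangle\,B_\gamma(-s)B_\delta(-s-s').$$

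We insert this into $t_zL_\beta\Pi_2B_\beta$, and into the weight-3 part of $\Lambda_z$, which is $\sum_e\langle\alpha|L_z|e\rangle t_\alpha^\dagger t_e+\text{h.c.}$ The pairing of $\gamma$ with $\delta$ vanishes, and each other pairing carries the factor $2r$. We obtain

$$\begin{aligned}\langle\!\langle t_zL_\beta\Pi_2B_\beta\rangle\!\rangle&\simeq\frac{\lambda r}2\int_k\frac{\nu^2}{\omega(3+\omega)}\Big[1+\frac1{1+\omega}\Big],\\ \langle\!\langle\Lambda_z\rangle\!\rangle&\simeq\frac{\lambda r}2\int_k\frac{\nu^2}{\omega(3+\omega)}\Big[\frac1{1+\omega}+\frac1{(1+\omega)^2}\Big].\end{aligned}\tag{22}$$

Both enter (15) with a minus sign, and together they give the last term of (5). Equations (19) and (20) give the first three terms. Thus

$$\Delta^2=q_c-q+O\big(\varepsilon^{4/3}+\varepsilon|1-q|^{1/2}+m^2\big).\tag{23}$$

For $m^2>\varepsilon$ this already follows from (16), so the restriction on $m^2$ can be dropped. Since $q_c-1=O(\varepsilon)$, we also have

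$$|\Delta^2-(q_c-q)|\le\tfrac12|q_c-q|+C(\varepsilon^{4/3}+m^2).\tag{24}$$

### C. Spin gap

We first check the assumption $\Delta\le1/2$. At fixed $R$ the gap is continuous in $q$ and equals 1 at $q=0$. By (A3), $m^2\Delta\le C(1+q)/N$. If $\Delta=2/5$ at some $q\le2$, then $m^2=O(1/N)$, and (16) forces $q=21/25+O(\varepsilon)$. Similarly, $\Delta=1/2$ forces $q=3/4+O(\varepsilon)$.

For small $\varepsilon$ it follows that $\Delta>2/5$ for all $q\le4/5$, and that $\Delta-1/2$ keeps its sign on $[4/5,2]$. At $q=2$, the independent estimate (25) below gives $m^2\ge c$, and hence $\Delta=O(1/N)$. So $\Delta<1/2$ on $[4/5,2]$, and (23) and (24) hold on this whole interval.

Suppose now that $\Delta=\varepsilon^{2/3}$ at some $q\in[4/5,q_c]$. For large $R$ we then have $m^2\le\varepsilon^{4/3}$, and (24) gives $q_c-q\le C\varepsilon^{4/3}$. By continuity, the gap exceeds $\varepsilon^{2/3}$ at all smaller $q$. There $m^2=O(N^{-1}\varepsilon^{-2/3})$, and (23) reduces to (6). This proves (i).

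## III. ORDERED PHASE

Equation (24) holds in finite volume, where $\Delta^2\ge0$. For $q_c\le q\le2$ it therefore implies

$$C(\varepsilon^{4/3}+m^2)\ge\tfrac12(q-q_c).$$

This is (7) for $q\le2$.

For $q\ge2$ an energy estimate suffices. Put every dimer in the state $\sqrt{1-\beta}\,|0\rangle+\sqrt\beta\,|z\rangle$. The energy per dimer is $\beta-q\beta(1-\beta)$, with minimum $-(q-1)^2/4q$.

The sign rule (A1) gives $(1-r)|\langle M_i^zM_j^z\rangle|\le\langle L_i^zL_j^z\rangle$. By (4), the ground-state energy per dimer is then at least $-\frac32q\langle L_i^zB_i^z\rangle$. Comparing the two bounds, we find $\langle L_i^zB_i^z\rangle\ge(1-1/q)^2/6\ge1/24$.

On the other hand, (A2), (A4) and the Schwarz inequality give

$$\langle L_i^zB_i^z\rangle\le m^2+C\lambda\int_k\frac{|\nu|}{\omega}\le m^2+C\sqrt\varepsilon .$$

Hence

$$m^2\ge\tfrac1{24}-C\sqrt\varepsilon\qquad(q\ge2).\tag{25}$$

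The gap vanishes as $R\to\infty$ by (A3). This proves (ii).

## IV. LOGARITHMIC TERM AT THE CRITICAL POINT

This section is a perturbative calculation for $d=2$ and is not part of the proof. A logarithm at second order is familiar from three-dimensional classical magnets with interactions of long but finite range [15]. Its coefficient is fixed by the quartic coupling.

By (21), a dimer in a static field $h$ coupled to $L_z$ has energy $-h^2+(1-4r/15)h^4+\dots$. A Legendre transformation and the harmonic spectrum give the long-wavelength action

$$K\int d\tau\,d^2x\,\Big\{\tfrac14\big[\dot{\mathbf L}^2+\tfrac14(\nabla\mathbf L)^2+(1-q)\mathbf L^2\big]+\tfrac1{16}\big(1-\tfrac{4r}{15}\big)(\mathbf L^2)^2\Big\}.\tag{26}$$

In terms of $y=2x$ and $\boldsymbol\varphi=(K/8)^{1/2}\mathbf L$, the kinetic term is canonical. The interaction is $\frac u4(\boldsymbol\varphi^2)^2$, with $u=4\lambda(1-4r/15)$. As a check, the one-loop term $5u\langle\varphi_z^2\rangle$ equals $\frac52\lambda(1-4r/15)\int_k\omega^{-1}$. This agrees with the small-$\omega$ limit of (5).

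For three components, the two-loop correction to $\Delta^2$ is

$$-10u^2\int d^3y\,\Big(\frac{e^{-\Delta|y|}}{4\pi|y|}\Big)^3\simeq-\frac{10u^2}{16\pi^2}\ln\frac1\Delta .$$

The logarithm is cut off at $\Delta\sim u$, where the fluctuations become critical. Therefore

$$J_2^{cr}=\frac{4\zeta J_1}\lambda\Big[1-a\lambda+\frac{10}{\pi^2}\Big(1-\frac{4r}{15}\Big)^2\lambda^2\ln\frac1\lambda+O(\lambda^2)\Big].\tag{27}$$

For $S=1/2$ the coefficient is $10/\pi^2$, rather than the $1/\pi^2$ in (2). The calculation also suggests that the exponent $4/3$ in (8) is not optimal.

## V. CONCLUSIONS

We have proved that the two-layer antiferromagnet has a spin gap on one side of the coupling (8) and Néel order on the other. The window left between the two phases is asymptotically narrower than the fluctuation shift. This shows that the parameter $\lambda$ of Ref. [1] controls the position of the transition even in $2+1$ dimensions, despite the infrared divergences at higher orders. The same proof covers the $1/d$ expansion and extends both expansions to all spins.

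We have not determined the nature of the transition inside the window, and we have not estimated $\varepsilon_0$. In particular, the proof makes no claim for $K=1$, $d=2$. If $q_c=1+a$ is used there anyway, it gives $J_2^{cr}/J_1\approx2.40$, $6.7$ and $12.8$ for $S=1/2$, $1$ and $3/2$. These values lie 5–6% below the Monte Carlo results [2,3].

## VI. APPENDIX

### A. Sign rule and infrared bounds

Split each spin into $2S$ spins $1/2$, with Pauli matrices $\boldsymbol\sigma_\mu$, and extend (1) to the enlarged space. The resulting antiferromagnet is connected and bipartite, with equal sublattices. Let $\xi_\mu=\pm1$ be the sublattice sign, and put $Z_\mu=\xi_\mu\sigma_\mu^z$ and $\mathcal Z=\sum_\mu Z_\mu$. Then $L_i^z=\frac1{2\sqrt\zeta}\sum_{\mu\in i}Z_\mu$.

In the Marshall basis, $e^{-\tau H}$ and $\xi_\mu\sigma_\mu^\pm$ have nonnegative entries. The lowest states with $S^z=0$ and $S^z=1$ are unique and positive, and have total spin 0 and 1 [16]. They are therefore symmetric in the constituents of each spin and in the dimers of each site. Positivity and rotation invariance give

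$$\langle Z_\mu(\tau)Z_{\mu'}\rangle\ge0,\qquad\langle\phi|\mathcal Z|\psi\rangle\ne0.\tag{A1}$$

Consequently $\langle\!\langle O\rangle\!\rangle=\lim_{T\to\infty}\langle\mathcal Z(T)O\rangle/\langle\mathcal Z(T)L_i^z\rangle$, with a positive denominator. All constituents are equivalent under the lattice symmetries, so $\langle\!\langle Z_\mu\rangle\!\rangle=\sqrt\zeta/2S$ for every $\mu$.

We need two lattice estimates. For $p\ge1$, with $p<R/2$ in the first,

$$(D^p)_{ij}\le\frac{C\varepsilon}p,\qquad\lambda\int_k\frac{\nu^{2p}}\omega\le\frac{C\varepsilon}{\sqrt p}.\tag{A2}$$

To prove them, note that the return probability $\int_k\nu^{2p}$ decreases with $d$, by Jensen's inequality. It is $O(1/p)$ for $d=2$ and $O(1/p^2)$ for $d=4$. For $d\ge4$ and $p\ge2$, the Schwarz inequality bounds it by $(\int_k\nu^4\int_k\nu^{4p-4})^{1/2}\le C/(dp)$. For $p=1$ it equals $1/2d$. Hence $\int_k\nu^{2p}\le C/(dp)$ for all $d\ge2$. This gives the first estimate, because $(D^p)_{ij}\le\lambda\int_k|\nu|^p$ for $p\ge2$ and $D_{ij}\le\varepsilon$. The second follows on expanding $1/\omega$ in powers of $\nu$, since the $j$th coefficient is at most $(1+j)^{-1/2}$.

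Let $\hat L_k=N^{-1/2}\sum_ie^{ik\cdot x_i}L_i^z$ and $\mathcal S_k=\langle\hat L_k^\dagger\hat L_k\rangle$. By (4), the double commutator $\langle[\hat L_k^\dagger,[H,\hat L_k]]\rangle$ is at most $C(1+q)$. Since $\hat L_k\psi$ is a triplet,

$$\mathcal S_k\le C(1+q)/\Delta,\qquad m^2=\mathcal S_0/N.\tag{A3}$$

Now rotate the spins on odd sites by $\pi$ about $y$. The couplings between sites become $-(S^xS^x+S^zS^z+iS^y\,iS^y)$ in the total spins of each layer on a site. All these matrices are real, and the on-site terms are real and identical on all sites. Ground-state Gaussian domination [8] therefore applies: shifting the $S^z$ in the squared gradients by real numbers cannot lower the ground-state energy $E_0$.

We take opposite shifts in the two layers and expand to second order. For $k\ne0$ this gives $\langle\hat L_k^\dagger(H-E_0)^{-1}\hat L_k\rangle\le1/(q\omega_k^2)$. Together with the double commutator and the Schwarz inequality, it yields

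$$\mathcal S_k\le C/\omega_k\qquad(k\ne0)\tag{A4}$$

for $q\ge1/2$. By (A3), the same bound holds when $q\le2$ and $\Delta\ge2/5$.

We will only need $p\le2\varepsilon^{-2/3}$. For these $p$ and large $R$, the momentum sums are close to their integrals. Then (A2) and (A4) give

$$\langle(D^pL^z)_i^2\rangle\le m^2+C\varepsilon/\sqrt p.\tag{A5}$$

### B. Lee–Yang bound on matrix elements

For a linear operator $Y=\sum_\mu y_\mu\sigma_\mu^\alpha$ with real coefficients, define

$$\|Y\|_1=\sum_\mu|y_\mu|,\qquad\|Y\|_2^2=\Big\langle\Big(\sum_\mu|y_\mu|Z_\mu\Big)^2\Big\rangle .$$

By (A1), both norms increase with each $|y_\mu|$. We claim that for $n$ such operators

$$|\langle\!\langle Y_1(\tau_1)\cdots Y_n(\tau_n)\rangle\!\rangle|\le C_n\sum_b\|Y_b\|_1\,e^{\Delta\tau_b}\prod_{b'\ne b}\|Y_{b'}\|_2,\tag{A6}$$

where $C_n$ depends only on $n$ and $S$.

Call a tensor with binary indices *Lee–Yang* if its generating polynomial has no zeros in the open unit polydisk. We use the following facts [12], in the form collected in Ref. [13].

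1. Tensor products, contractions and limits of Lee–Yang tensors are Lee–Yang or zero.
2. The operator $e^{-\tau H}$, $\tau\ge0$, is Lee–Yang if $H$ is a sum of terms $-J(\sigma^x\sigma^x-\sigma^y\sigma^y+\sigma^z\sigma^z)$ with $J\ge0$.

Our Hamiltonian takes this form after one sublattice is rotated by $\pi$ about $y$. The rotation turns $Z_\mu$ into $\sigma_\mu^z$.

Call $v=Z_\mu+i\theta_1\sigma_\mu^x+i\theta_2\sigma_\mu^y$ *admissible* if $\theta_{1,2}$ are real and $\theta_1^2+\theta_2^2\le1$. In the rotated basis its generating polynomial is $P=1-zw+\theta w-\bar\theta z$, with $|\theta|\le1$. For $|z|,|w|<1$,

$$\operatorname{Re}\big[P\,(1+\bar z\bar w)\big]\ge(1-|zw|)(1-|z|)(1-|w|)>0 .$$

It follows that $(1+y)(1+zw)+(1-y)P$ has no zeros for $|y|,|z|,|w|<1$. Up to the factor $1+y$, this three-index tensor represents the operator $1+hv$ with $h=(1-y)/(1+y)$.

We contract any number of these tensors with the factors $e^{-\tau H}$, take the trace, divide by the partition function, and let the temperature tend to zero. The result equals 1 when all $h$ vanish, so it is not identically zero. Hence a time-ordered ground-state average of factors $1+hv$ is nonzero whenever every $h$ has positive real part.

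Each $Y_b$ is, up to a phase, a difference of two operators of the form $A_b=\sum_\mu y_{b\mu}v_{b\mu}$, with admissible $v_{b\mu}$ and with $y_{b\mu}\ge0$ no larger than the original $|y_\mu|$. For example, $i\sigma^x=(Z+i\sigma^x)-Z$. It suffices to prove (A6) for the $A_b$, with norms defined from the coefficients $y_{b\mu}$. We rescale so that $\|A_b\|_2=1$.

For $x\in[0,1]^n$ let

$$X(h)=\prod_b\prod_\mu(1+h\,x_b\,y_{b\mu}v_{b\mu})(\tau_b),\qquad F(h)=\frac{\langle\!\langle X(h)\rangle\!\rangle}{\langle X(h)\rangle}.$$

For $\operatorname{Re}h>0$ we have $\langle X(h)\rangle\ne0$. Inserting $\prod_\mu(1+h'Z_\mu)$ at a late time $T$ gives a polynomial in $h'$ with no zeros in $\operatorname{Re}h'>0$. Its logarithmic derivative at $h'=0$ therefore has nonnegative real part. Letting $T\to\infty$, we obtain $\operatorname{Re}F\ge0$.

A global rotation by $\pi$ about $x$ reverses $Z_\mu$ and maps $-v$ to an admissible operator. So for $\operatorname{Re}h<0$ we have $\langle X(h)\rangle\ne0$ and $\operatorname{Re}F\le0$.

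Thus $\langle X(h)\rangle$ has only imaginary zeros, and $-iF(i\,\cdot)$ is a rational Nevanlinna function that vanishes at the origin. We may write

$$\langle X(h)\rangle=\prod_j(1+ir_jh),\qquad F(h)=\sum_j\frac{w_jh}{1+ir_jh},$$

with $r_j$ real and $w_j\ge0$. One $r_j$ is allowed to vanish.

Since $\psi$ is a singlet, the linear term of $\langle X\rangle$ vanishes, so $\sum_jr_j=0$. The quadratic coefficient is then $\frac12\sum_jr_j^2$. Rotation invariance and (A1) give $|\langle v_\mu(\tau)v'_{\mu'}\rangle|\le2\langle Z_\mu(\tau)Z_{\mu'}\rangle$. By the Schwarz inequality, $\frac12\sum_jr_j^2\le n^2$. Moreover,

$$\sum_jw_j=F'(0)\le C\sum_b\|A_b\|_1e^{\Delta\tau_b}.$$

We now use $|1+z|\le\exp(\operatorname{Re}z+|z|^2/2)$. On the circle $|h|=1$ this gives

$$|\langle\!\langle X(h)\rangle\!\rangle|\le\sum_jw_j\prod_{j'\ne j}|1+ir_{j'}h|\le F'(0)\,e^{\sqrt2\,n+n^2}.$$

By Cauchy's estimate, the coefficient of $h^n$ obeys the same bound. This coefficient is a homogeneous polynomial of degree $n$ in $x$. Its alternating sum over the $2^n$ corners of the cube extracts the coefficient of $x_1\cdots x_n$, which is $\langle\!\langle A_1(\tau_1)\cdots A_n(\tau_n)\rangle\!\rangle$. Undoing the rescaling proves (A6).

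### C. Power counting

Every field has $\|Y\|_1\le C$, and $\|Y\|_2\le C\rho$ by (A5). It contains any given dimer with a coefficient at most $\varepsilon$. A local operator is a polynomial of bounded degree in spin components, for which both norms are $O(1)$. If no depth is counted, (14) therefore follows from (A6) and $\rho\le C$.

We proceed by induction on the total depth counted. Suppose that a dimer has right depth $l\ge1$. Its earliest local operator $O$ can be written as $\sum_e(O|e\rangle\langle0|)\,t_e$, where only levels $l$ and higher occur. We apply (12) to each $t_e$.

Both $[t_e,L_\beta]$ and $[t_e,M_\beta]$ have right depth at least $l-1$. The left depth of this dimer and the depths of all other dimers are unchanged. The integral term thus trades one unit of depth for one field, which preserves the weight. A contact term removes one unit of depth and one field, but supplies a factor $\varepsilon\le\rho^2$. In both cases the induction hypothesis gives the required bound.

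Left depth is removed in the same way by the forward identity. The time integrals converge because $E_e\ge1$ and $\Delta\le1/2$. This proves (14).

### D. Decoupling of three fields

We assume the conditions of Sec. II B, and let $n$ be the integer part of $1/\max(\varepsilon^{2/3},|1-q|)$. Then $q^n\le C$. By (16), also $[q/(1-\Delta^2)]^p=1+O(n\varepsilon)$ for $p\le n$.

Put $g(s)=\frac12e^{-|s|}$, and consider a product of three fields of the form $D^pL$. In one of them we write $L=t+t^\dagger+\Lambda$ and apply (12) and its adjoint. This gives

$$(D^pL^\alpha)_i(\tau)=q\int ds\,g(s)\,(D^{p+1}L^\alpha)_i(\tau+s)+\text{pairings}+\text{remainder}.\tag{A7}$$

The pairing with another field $(D^{p'}L^{\alpha'})_j(\tau')$ removes both fields and leaves the factor $2g(\tau-\tau')(D^{p+p'})_{ij}\,\delta_{\alpha\alpha'}$.

The remainder consists of terms with $W$, $W^\dagger$ or $\Lambda$, and of the $Q$ parts of the contact terms. The former have total weight at least 5. The latter have weight at least 3 and a factor $\varepsilon$. By (14), the remainder is $O(\varepsilon^2)\sum_be^{\Delta\tau_b}$.

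Starting from $B_1B_2B_3$, we apply (A7) $n-1$ times to the first field, then $n-1$ times to the second, and then $n-1$ times to the third. After $p-1$ steps a field has become $Y^{(p)}=(q\,g*)^{p-1}D^pL$, where $*$ denotes convolution in time. We have $\int g(s)e^{\Delta s}ds=(1-\Delta^2)^{-1}$, so all time integrals give bounded factors. Three kinds of terms result, and we omit the common factor $\sum_be^{\Delta\tau_b}$ from their errors.

First, the remainders sum to $O(n\varepsilon^2)$.

Second, the unpaired product $Y_1^{(n)}Y_2^{(n)}Y_3^{(n)}$ is $O(\varepsilon/\sqrt n+m^2)$, by (A5) and (A6).

Third, each pair of fields produces the sum

$$\sum_{p=2}^{2n-1}2q^{p-2}\,g^{*(p-1)}(\tau-\tau')\,(D^p)_{ij}.$$

Each term is multiplied by the matrix element of the remaining field, which is $\delta_{\alpha z}e^{\Delta\tau}[1+O(n\varepsilon)]$. Since $g^{*p}\le C/\sqrt p$, (A2) shows that the $p$th term is $O(\varepsilon p^{-3/2})$. Setting $q=1$ and extending the sum to infinity on the infinite lattice therefore costs $O(\varepsilon/\sqrt n)$.

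At frequency $\Omega$ the transform of $g$ is $1/(1+\Omega^2)$. The infinite sum thus has the transform $2\lambda\nu_k^2/(\Omega^2+\omega_k^2)$, which is the transform of $\Gamma_{ij}(\tau)$.

The total error is $O(\varepsilon/\sqrt n+n\varepsilon^2+m^2)$, and this is $O(\eta)$ by the choice of $n$. This proves (17).

## References

[1] A. V. Chubukov and D. K. Morr, Phys. Rev. B **52**, 3521 (1995); cond-mat/9503029.

[2] L. Wang, K. S. D. Beach and A. W. Sandvik, Phys. Rev. B **73**, 014431 (2006).

[3] R. Ganesh, S. V. Isakov and A. Paramekanti, Phys. Rev. B **84**, 214412 (2011).

[4] S. Sachdev and R. N. Bhatt, Phys. Rev. B **41**, 9323 (1990).

[5] V. N. Kotov, O. Sushkov, Zheng Weihong and J. Oitmaa, Phys. Rev. Lett. **80**, 5790 (1998).

[6] M. P. Gelfand, Zheng Weihong, C. J. Hamer and J. Oitmaa, cond-mat/9705201.

[7] D. G. Joshi, K. Coester, K. P. Schmidt and M. Vojta, arXiv:1407.7870; D. G. Joshi and M. Vojta, arXiv:1411.7033.

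[8] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978); T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).

[9] N. Chadha, T. Wang, P. A. Nosov, M. G. Scheer and E. Khalaf, arXiv:2611.03241.

[10] T. Grover, arXiv:2611.07400.

[11] J. Bricmont and J.-R. Fontaine, Commun. Math. Phys. **86**, 337 (1982); D. C. Brydges, J. Fröhlich and A. D. Sokal, Commun. Math. Phys. **91**, 141 (1983).

[12] T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971).

[13] B. Wong, S. Bravyi, D. Gosset and Y. Liu, arXiv:2602.03605; S. Bravyi, D. Gosset, Y. Liu and B. Wong, arXiv:2607.14401.

[14] C. M. Newman, Commun. Math. Phys. **41**, 1 (1975).

[15] D. J. Thouless, Phys. Rev. **181**, 954 (1969); A. Pelissetto, P. Rossi and E. Vicari, cond-mat/9903410.

[16] E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).
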